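\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,latexsym}
\usepackage{theorem}
\usepackage{times}
\usepackage[a4paper,text={140mm,215mm}]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
{\theorembodyfont{\upshape}\newtheorem{example}[theorem]{Example}}
\newcommand{\proof}{\noindent{\it Proof\ }: }
\def\endofproof{$\mbox{ }\hfill\Box$\par\vspace{2mm}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\def\dist{\mathrel{\ooalign{$\longrightarrow$\cr\hfil$\circ$\hfil}}}
\def\:{\colon}
\def\Sup{{\sf Sup}}
\def\Dist{{\sf Dist}}
\def\Cat{{\sf Cat}}
\def\Q{{\cal Q}}
\def\C{{\cal C}}
\def\D{{\cal D}}
\def\P{{\cal P}}
\def\H{{\cal H}}
\def\T{{\cal T}}
\def\bbA{\mathbb{A}}
\def\bbB{\mathbb{B}}
\def\bbC{\mathbb{C}}
\def\eps{\varepsilon}
\def\tensor{\otimes}
\DeclareMathOperator{\colim}{colim}

\begin{document}

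\title{\Large Saturated classes via a generic weight}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Stubbe's theorem that the saturated classes of weights for quantaloid-enriched categories correspond to the full sub-KZ-doctrines of the presheaf doctrine. The weights under consideration are gathered as the columns of one distributor, and four equations for that distributor give the doctrine, its algebras and its lax extension to distributors. The original claim that this extension always preserves local suprema is false; we determine exactly when it holds.
\end{abstract}

\section{Introduction}

In a paper first circulated in March 2009, Isar Stubbe [2010] traced the Hausdorff doctrine of Andrei Akhvlediani, Maria Manuel Clementino and Walter Tholen [2010] back to a cocompletion. The general result behind this is his Theorem 4.6. For categories enriched in a small quantaloid $\Q$, it matches the saturated classes $\C$ of presheaves with the full sub-KZ-doctrines $\T$ of the presheaf doctrine $\P$, characterises this matching by the fact that $\T$-algebras and their homomorphisms are $\C$-cocomplete categories and $\C$-cocontinuous functors, and extends $\T$ to distributors.

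We shall prove that theorem by starting from something that both sides provide: a {\em full subfunctor} $\T$ of $\P$, with no monad structure. The presheaves in $\T(\bbA)$ are the columns of one distributor $E\:\T(\bbA)\dist\bbA$; for ordered sets it is the membership relation between elements and downsets. Fullness, functoriality, a unit and a multiplication then amount to
$$[E,E]=1,\qquad E\tensor(\T F)_*=F_*\tensor E,\qquad E\tensor\eta_*=1,\qquad E\tensor\mu_*=E\tensor E.$$
The values prescribed for $\eta$ and $\mu$ are exactly the presheaves that the two saturation axioms ask for, so both directions of the correspondence are proved at once. The doctrine axioms, the algebras and the extension each take a few lines of calculation with these equations. We thereby dispense with the auxiliary 2-category of $\C$-distributors, with cotabulations and the Extension Theorem, with the preservation of fully faithful functors by $\P$, and with the general theory of KZ-doctrines [Kock, 1995]. Even the monad laws for $\P$ are not assumed. We also prove that the algebras and their homomorphisms determine the class, which [Stubbe, 2010] states without an argument.

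The ingredients have a history, and it is only their arrangement that we claim. Saturated classes go back to [Albert and Kelly, 1988; Kelly and Schmitt, 2005], and their link with KZ-doctrines over a monoidal base to [Power {\it et al.}, 2000]. The closest source for our calculations is [Clementino and Hofmann, 2009], where $E$ occurs as the graph of the restricted Yoneda embedding, algebra structures are $E$-weighted colimits, and a left inverse of the unit is seen to suffice. For a commutative quantale, [Clementino and Fitas, 2022, Theorem 2.3] match the submonads of $\P$ with classes of distributors obeying four axioms, the last of which expresses closure under the multiplication; the KZ-property is then derived through Beck--Chevalley conditions, and the algebras from earlier results. [Lai and Zhang, 2019] take the submonad as the definition of a saturated class. [Liu {\it et al.}, 2023, Section 3] reduce weighted colimits to colimits of identity functors, as we do, for classes that need not be saturated, but quote [Stubbe, 2010] for the theorem itself. Calculating with a membership relation is the method of power allegories [Freyd and Scedrov, 1990], and Proposition \ref{image} is in essence the passage between a monad and its extension form [Manes, 1976]. See further [Lai and Tholen, 2016] for lax extensions, and [Arkor and McDermott, 2026] for cocompletions in much greater generality.

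One phrase in the original statement needs a correction. The extension $\T'$ is there called a ``normal lax $\Sup$-functor''. It is a normal lax functor, and it is lax on suprema: $\bigvee_i\T'(\Phi_i)\leq\T'(\bigvee_i\Phi_i)$. But the proof of [Stubbe, 2010, Proposition 3.3] asserts equality here, and this fails already for ordered sets. We give a counterexample and the exact condition for equality in Section \ref{sups}. Everything else in the theorem is proved as stated.

\section{Preliminaries}

This section fixes definitions and notation, mostly those of [Stubbe, 2005].

\subsection{Quantaloids and enriched categories}

A {\bf quantaloid} is a category whose hom-sets are complete lattices and whose composition preserves suprema in each variable. For arrows $g,h$ with a common codomain, the {\bf lifting} $[g,h]$ is the largest $x$ with $g\circ x\leq h$. It is decreasing in $g$, increasing in $h$, and satisfies
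\begin{equation}\label{curry}
[g\circ f,h]=[f,[g,h]].
\end{equation}

Fix a small quantaloid $\Q$. A {\bf $\Q$-category} $\bbA$ is a set of objects $a$, each with a type $|a|\in\Q_0$, together with arrows $\bbA(a',a)\:|a|\to|a'|$ such that $1\leq\bbA(a,a)$ and $\bbA(a'',a')\circ\bbA(a',a)\leq\bbA(a'',a)$. For objects of equal type, $a\leq a'$ means $1\leq\bbA(a,a')$, and $a\cong a'$ means $a\leq a'\leq a$. A {\bf functor} $F\:\bbA\to\bbB$ is a type-preserving map with $\bbA(a',a)\leq\bbB(Fa',Fa)$; it is {\bf fully faithful} if equality always holds. Ordering functors pointwise gives the 2-category $\Cat(\Q)$.

A {\bf distributor} $\Phi\:\bbA\dist\bbB$ is a matrix of arrows $\Phi(b,a)\:|a|\to|b|$ with $\bbB(b',b)\circ\Phi(b,a)\circ\bbA(a,a')\leq\Phi(b',a')$. Distributors form a quantaloid $\Dist(\Q)$ under $(\Psi\tensor\Phi)(c,a)=\bigvee_b\Psi(c,b)\circ\Phi(b,a)$. The identity on $\bbA$ is its matrix of homs, also written $\bbA$, and liftings are computed column by column: $[\Psi,\Theta](b,a)=[\Psi(-,b),\Theta(-,a)]$.

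A functor $F\:\bbA\to\bbB$ gives distributors $F_*=\bbB(-,F-)\:\bbA\dist\bbB$ and $F^*=\bbB(F-,-)\:\bbB\dist\bbA$, either of which determines $F$ up to isomorphism. Directly from the definitions we have $(G\circ F)_*=G_*\tensor F_*$, $F_*\tensor F^*\leq\bbB$, and
\begin{equation}\label{yoneda}
\Phi\tensor F_*=\Phi(-,F-),\qquad [F_*,\Psi]=F^*\tensor\Psi=\Psi(F-,-).
\end{equation}

\subsection{Presheaves and colimits}

Let $*_X$ have one object, of type $X$, with hom $1_X$. A {\bf presheaf} (or weight) of type $X$ on $\bbA$ is a distributor $\phi\:*_X\dist\bbA$. The presheaves on $\bbA$ form a $\Q$-category with $\P(\bbA)(\psi,\phi)=[\psi,\phi]$, in which isomorphic objects are equal, and $\P F(\phi)=F_*\tensor\phi$ makes $\P$ a 2-functor. The {\bf representable} presheaves $Y_{\bbA}(a)=\bbA(-,a)$ satisfy $[Y_{\bbA}(a),\phi]=\phi(a)$ by \eqref{yoneda}. A functor $G\:\bbA\to\P(\bbB)$ is the same thing as a distributor $\Phi_G\:\bbA\dist\bbB$ with columns $\Phi_G(-,a)=Ga$.

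The {\bf colimit} of $F\:\bbA\to\bbB$ weighted by $\phi\in\P(\bbA)$, if it exists, is the essentially unique object $\colim(\phi,F)$ with
$$\bbB(\colim(\phi,F),-)=[\phi,F^*].$$
A functor $G\:\bbB\to\bbC$ {\bf preserves} it if $G(\colim(\phi,F))$ is a $\phi$-weighted colimit of $G\circ F$. Given a class $\C$ of presheaves, a $\Q$-category is {\bf $\C$-cocomplete} if it has all colimits with weight in $\C$, and a functor is {\bf $\C$-cocontinuous} if it preserves them.

We use two classical rules [Kelly, 1982]. First, $[F_*\tensor\phi,G^*]=[\phi,(G\circ F)^*]$ by \eqref{curry} and \eqref{yoneda}, so that
\begin{equation}\label{subst}
\colim(\phi,G\circ F)\cong\colim(\P F(\phi),G),
\end{equation}
either side existing if the other does. Second, for $G\:\bbA\to\P(\bbB)$ we have $[\phi,G^*(-,\psi)]=[\phi,[\Phi_G,\psi]]=[\Phi_G\tensor\phi,\psi]$. Hence $\P(\bbB)$ has all colimits:
\begin{equation}\label{inP}
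\colim(\phi,G)=\Phi_G\tensor\phi,\quad\mbox{and in particular}\quad\colim(\phi,Y_{\bbB}\circ F)=\P F(\phi).
\end{equation}
We write $M_{\bbB}\:\P(\P(\bbB))\to\P(\bbB)$ for the functor $\colim(-,1_{\P(\bbB)})$.

\subsection{Full subfunctors and doctrines}

A {\bf KZ-doctrine} on $\Cat(\Q)$ is a 2-monad $(\T,\mu,\eta)$ with $\T\eta_{\bbA}\leq\eta_{\T(\bbA)}$ for all $\bbA$. An {\bf algebra} is a $\Q$-category $\bbB$ with a functor $L\:\T(\bbB)\to\bbB$ such that $L\circ\eta\cong1$ and $L\circ\mu\cong L\circ\T L$. A {\bf homomorphism} $(\bbB,L)\to(\bbB',L')$ is a functor $G$ with $G\circ L\cong L'\circ\T G$. Since $\Q$-categories may have distinct isomorphic objects, the axioms of a doctrine are also read up to isomorphism; we shall say when they are strict.

A {\bf full subfunctor} of $\P$ is a 2-functor $\T\:\Cat(\Q)\to\Cat(\Q)$ with a 2-natural transformation $\eps\:\T\Rightarrow\P$ whose components are fully faithful (not necessarily injective). Following [Stubbe, 2010], it is a {\bf full sub-KZ-doctrine} if there are functors $\eta_{\bbA}\:\bbA\to\T(\bbA)$ and $\mu_{\bbA}\:\T(\T(\bbA))\to\T(\bbA)$ with
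\begin{equation}\label{factor}
\eps_{\bbA}\circ\eta_{\bbA}=Y_{\bbA},\qquad\eps_{\bbA}\circ\mu_{\bbA}=M_{\bbA}\circ(\eps*\eps)_{\bbA},
\end{equation}
where $(\eps*\eps)_{\bbA}=\P\eps_{\bbA}\circ\eps_{\T(\bbA)}$. Proposition \ref{laws} will justify the name. An {\bf equivalence} $(\T_1,\eps_1)\to(\T_2,\eps_2)$ is a 2-natural $\delta\:\T_1\Rightarrow\T_2$ with $\eps_2\circ\delta=\eps_1$ whose components are fully faithful and essentially surjective. We drop the subscripts of components when the context determines them.

\section{Interlude: the generic weight}

Let $(\T,\eps)$ be a full subfunctor of $\P$. Its {\bf generic weight} on $\bbA$ is the distributor
$$E=E_{\bbA}\:\T(\bbA)\dist\bbA,\qquad E(-,t)=\eps_{\bbA}(t).$$
Read column by column, the full faithfulness and the naturality of $\eps$ say that
\begin{equation}\label{E1}
[E,E]=\T(\bbA),\qquad E\tensor(\T F)_*=F_*\tensor E.
\end{equation}
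For $u\in\T(\T(\bbA))$, the rules \eqref{subst} and \eqref{inP} give
\begin{equation}\label{mult}
M_{\bbA}((\eps*\eps)(u))=\colim(\eps(u),\eps_{\bbA})=E_{\bbA}\tensor\eps(u).
\end{equation}
Therefore the conditions \eqref{factor} say that
\begin{equation}\label{E2}
E\tensor\eta_*=\bbA,\qquad E\tensor\mu_*=E\tensor E.
\end{equation}
When they hold, $\T(\bbA)(\eta a,t)=[Ya,\eps t]$ and $\T(\bbA)(t,\eta a)=[\eps t,Ya]$, that is,
\begin{equation}\label{unit}
\eta^*=E,\qquad\eta_*=[E,\bbA].
\end{equation}

\begin{proposition}\label{laws}
Every full sub-KZ-doctrine, and in particular $(\P,M,Y)$ itself, is a KZ-doctrine. Its axioms hold strictly if the components of $\eps$ are injective.
\end{proposition}
\proof
For a functor $S$ into $\T(\bbA)$, the columns of $E\tensor S_*$ are the values of $\eps\circ S$. Hence $S\leq S'$ if and only if $E\tensor S_*\leq E\tensor S'_*$, and $E\tensor S_*$ determines $S$ exactly if $\eps$ is injective. Rewriting with \eqref{E1} and \eqref{E2} gives the same result for both sides of each monad axiom:
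$$\begin{array}{l|l|l}
\mbox{axiom} & S & E\tensor S_* \\ \hline
\mbox{naturality of $\eta$} & \T F\circ\eta,\quad\eta\circ F & F_* \\
\mbox{naturality of $\mu$} & \T F\circ\mu,\quad\mu\circ\T\T F & F_*\tensor E\tensor E \\
\mbox{unit laws} & \mu\circ\T\eta,\quad\mu\circ\eta_{\T},\quad 1 & E \\
\mbox{associativity} & \mu\circ\T\mu,\quad\mu\circ\mu_{\T} & E\tensor E\tensor E
\end{array}$$
Finally, $E\tensor(\T\eta)_*=\eta_*\tensor E=\eta_*\tensor\eta^*\leq\T(\bbA)=E\tensor(\eta_{\T})_*$.
\endofproof

\begin{proposition}\label{ext}
For $\Phi\:\bbA\dist\bbB$ put $\T'(\Phi)=[E_{\bbB},\Phi\tensor E_{\bbA}]\:\T(\bbA)\dist\T(\bbB)$. Then $\T'$ is monotone, $\T'(\Psi)\tensor\T'(\Phi)\leq\T'(\Psi\tensor\Phi)$, and $\T'(F_*)=(\T F)_*$. In particular $\T'$ preserves identities, so it is a normal lax functor on $\Dist(\Q)$.
\end{proposition}
\proof
Monotonicity is clear. By the definition of liftings, the inequality follows from
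$$E\tensor\T'(\Psi)\tensor\T'(\Phi)\leq\Psi\tensor E\tensor\T'(\Phi)\leq\Psi\tensor\Phi\tensor E.$$
And \eqref{E1} gives $\T'(F_*)=[E,E\tensor(\T F)_*]=[E,E](-,\T F-)=(\T F)_*$.
\endofproof

\section{The correspondence: classes vs.\ doctrines}

\begin{definition}[Stubbe, 2010]\label{sat}
We call a class $\C$ of presheaves on $\Q$-categories {\bf saturated} when it contains
\begin{enumerate}
\item every representable presheaf, and
\item every $\colim(\phi,G)$ such that $\phi\in\P(\bbA)$ and all values of $G\:\bbA\to\P(\bbB)$ lie in $\C$.
\end{enumerate}
\end{definition}
The {\bf image} $\C_{\T}$ of a full subfunctor $(\T,\eps)$ is the class of all presheaves $\eps_{\bbA}(s)$. For these weights, the naturality of $\eps$ turns \eqref{subst} into
\begin{equation}\label{key}
\colim(\eps(s),G\circ F)\cong\colim(\eps(\T F(s)),G).
\end{equation}

\begin{proposition}\label{image}
A full subfunctor of $\P$ is a full sub-KZ-doctrine if and only if its image is saturated.
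\end{proposition}
\proof
A functor into $\P(\bbB)$ factors through $\eps_{\bbB}$ if and only if its values lie in $\C_{\T}$: any choice of preimages is a functor, because $\eps_{\bbB}$ is fully faithful. So $\eta$ exists if and only if $\C_{\T}$ satisfies (i). For the same reason, the colimits in (ii) are those of the form $\colim(\eps(s),\eps_{\bbB}\circ F)$ with $F\:\bbA\to\T(\bbB)$. By \eqref{key} they are all obtained already with $F=1_{\T(\bbB)}$, so by \eqref{mult} they are exactly the values of $M\circ(\eps*\eps)$. Thus $\mu$ exists if and only if $\C_{\T}$ satisfies (ii).
\endofproof

\begin{proposition}\label{bij}
Every saturated class $\C$ is the image of a strict full sub-KZ-doctrine $(\C,J)$. A full sub-KZ-doctrine has image $\C$ if and only if it admits an equivalence to $(\C,J)$; this equivalence is unique, and commutes with units and multiplications.
\end{proposition}
\proof
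Let $J_{\bbA}\:\C(\bbA)\to\P(\bbA)$ be the inclusion of the full subcategory of presheaves in $\C$. If $\phi\in\C$, then $\P F(\phi)=\colim(\phi,Y\circ F)\in\C$. So $\P$ restricts to a full subfunctor $(\C,J)$ with image $\C$, to which Propositions \ref{image} and \ref{laws} apply.

If $(\T,\eps)$ has image $\C$, then $\eps=J\circ\delta$ for a unique $\delta$, whose components are fully faithful and surjective. Cancelling the injective $J$ from the naturality of $\eps$ and from \eqref{factor} shows that $\delta$ is natural and commutes with units and multiplications. Conversely, an equivalence does not change the image, since isomorphic presheaves are equal.
\endofproof

\begin{proposition}\label{alg}
For a full sub-KZ-doctrine $(\T,\eps)$, the algebras are the $\C_{\T}$-cocomplete $\Q$-categories, and the homomorphisms are the $\C_{\T}$-cocontinuous functors between them.
\end{proposition}
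\proof
By \eqref{key} with $G=1_{\bbB}$, a $\Q$-category $\bbB$ is $\C_{\T}$-cocomplete if and only if $Lt=\colim(\eps(t),1_{\bbB})$ exists for every $t\in\T(\bbB)$. This asks for a type-preserving map $L$ such that $L^*=\bbB(L-,-)$ satisfies
\begin{equation}\label{L}
L^*=[E,\bbB].
\end{equation}
By \eqref{unit} this reads $\bbB(Lt,b)=\T(\bbB)(t,\eta b)$. Such an $L$ is a functor (the left adjoint of $\eta$), because $t'\leq\eta Lt'$ gives $\T(\bbB)(t,t')\leq\T(\bbB)(t,\eta Lt')=\bbB(Lt,Lt')$. So we must show that a functor $L$ satisfies \eqref{L} if and only if it is an algebra structure.

If \eqref{L} holds, then $(L\circ S)^*=[S_*,L^*]=[E\tensor S_*,\bbB]$ for every functor $S$ into $\T(\bbB)$. Hence $(L\circ\eta)^*=\bbB$ and
$$(L\circ\mu)^*=[E\tensor E,\bbB]=[E,L^*]=[L_*\tensor E,\bbB]=(L\circ\T L)^*,$$
which are the algebra axioms. Conversely, if $L\circ\eta\cong1$, then the functoriality of $L$ gives $\eta_*\leq L^*$ and $\eta^*\leq L_*$. With \eqref{unit} we obtain
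$$[E,\bbB]=\eta_*\leq L^*=[L_*,\bbB]\leq[\eta^*,\bbB]=[E,\bbB].$$

Now let $G$ be a functor between algebras $(\bbB,L)$ and $(\bbB',L')$. By \eqref{key}, the $\eps(s)$-weighted colimits of $F\:\bbA\to\bbB$ and of $G\circ F$ are $(L\circ\T F)(s)$ and $(L'\circ\T G\circ\T F)(s)$. So $G$ is $\C_{\T}$-cocontinuous if and only if $G\circ L\circ\T F\cong L'\circ\T G\circ\T F$ for all $F$, that is, $G\circ L\cong L'\circ\T G$.
\endofproof

\begin{proposition}\label{det}
If two saturated classes $\C$ and $\D$ have the same cocomplete $\Q$-categories, and the same cocontinuous functors between these, then $\C=\D$.
\end{proposition}
\proof
The full subcategory $\C(\bbA)$ is closed in $\P(\bbA)$ under $\C$-weighted colimits. So $J_{\bbA}$ is a cocontinuous functor between cocomplete categories for $\C$, and hence also for $\D$. Every $\phi\in\D$ on $\bbA$ therefore satisfies $\phi=\colim(\phi,J_{\bbA}\circ\eta)=J_{\bbA}(\colim(\phi,\eta))\in\C$. The other inclusion follows by symmetry.
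\endofproof

Together these propositions give [Stubbe, 2010, Theorem 4.6].

\begin{theorem}\label{main}
Let $\Q$ be a small quantaloid.
\begin{enumerate}
\item The assignments $\C\mapsto(\C,J)$ and $(\T,\eps)\mapsto\C_{\T}$ are mutually inverse between saturated classes of presheaves on $\Q$-categories and full sub-KZ-doctrines of $\P$, the latter taken up to equivalence.
\item A saturated class $\C$ corresponds to $(\T,\eps)$ if and only if the $\T$-algebras are the $\C$-cocomplete $\Q$-categories and their homomorphisms are the $\C$-cocontinuous functors.
\item Each such $\T$ extends to a normal lax functor $\T'\:\Dist(\Q)\to\Dist(\Q)$, given on $\Phi\:\bbA\dist\bbB$ by
$$\T'(\Phi)(t,s)=\P(\bbB)(\eps_{\bbB}(t),\Phi\tensor\eps_{\bbA}(s)).$$
It satisfies $\T'(F_*)=(\T F)_*$ for every functor $F$, and $\bigvee_i\T'(\Phi_i)\leq\T'(\bigvee_i\Phi_i)$.
\end{enumerate}
\end{theorem}
\proof
Part (i) is Propositions \ref{image} and \ref{bij}. Part (ii) is Proposition \ref{alg}, together with Proposition \ref{det} for $\D=\C_{\T}$. Part (iii) is Proposition \ref{ext}, with the lifting computed column by column.
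\endofproof

\section{The Hausdorff doctrine and two complements}

Nothing in this section is used in the proof of Theorem \ref{main}.

\subsection{Conical presheaves}

A presheaf of type $X$ on $\bbA$ is {\bf conical} if it equals $\phi_U=\bigvee_{a\in U}\bbA(-,a)$ for a set $U$ of objects of type $X$. Representables are conical, and $\colim(\phi_U,G)=\bigvee_{a\in U}Ga$ for $G\:\bbA\to\P(\bbB)$ by \eqref{inP}. So the conical presheaves form a saturated class. Its doctrine $\H$ is the {\bf Hausdorff doctrine} of [Stubbe, 2010], and Theorem \ref{main} returns the formula for the Hausdorff distance:
$$\H'(\Phi)(\phi_V,\phi_U)=\Big[\bigvee_{b\in V}\bbB(-,b),\bigvee_{a\in U}\Phi(-,a)\Big]=\bigwedge_{b\in V}\bigvee_{a\in U}\Phi(b,a).$$

\subsection{Local suprema}\label{sups}

The last inequality in Theorem \ref{main} can be strict.

\begin{example}
Let $\Q$ be the two-element Boolean algebra, so that presheaves are downsets and $\H=\P$. Take $\bbA=\{*\}$ and the discrete order $\bbB=\{1,2\}$. A distributor $\Phi\:\bbA\dist\bbB$ is a subset of $\bbB$, and $\P'(\Phi)(\{1,2\},\{*\})$ is the truth value of $\{1,2\}\subseteq\Phi$. This is false for $\Phi=\{1\}$ and for $\Phi=\{2\}$, but true for their union.
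\end{example}

\begin{proposition}
The extension $\T'$ of a full sub-KZ-doctrine preserves local suprema if and only if, for each $\psi\in\C_{\T}$, the map $[\psi,-]$ preserves suprema of presheaves of any given type.
\end{proposition}
\proof
We have $\T'(\Phi)(t,s)=[\eps(t),\Phi\tensor\eps(s)]$, and $-\tensor\eps(s)$ preserves suprema; so the condition is sufficient. For necessity take $\bbA=*_X$ and $s=\eta(*)$. Then $\Phi$ is an arbitrary presheaf of type $X$, and $\T'(\Phi)(t,s)=[\eps(t),\Phi]$.
\endofproof

\subsection{Recognising full sub-KZ-doctrines}

For completeness we also derive [Stubbe, 2010, Corollary 2.5]. The last step of the proof is taken from [Clementino and Fitas, 2022, Section 4].

\begin{proposition}
Let $(\T,\mu,\eta)$ be a KZ-doctrine on $\Cat(\Q)$, and let $\eps_{\bbA}(t)=\T(\bbA)(\eta-,t)$ be the pointwise left Kan extension of $Y_{\bbA}$ along $\eta_{\bbA}$. Then $(\T,\mu,\eta)$ is a full sub-KZ-doctrine of $\P$ if and only if all $\eta_{\bbA}$ and all $\eps_{\bbA}$ are fully faithful.
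\end{proposition}
\proof
By \eqref{unit}, the embedding of a full sub-KZ-doctrine can only be this $\eps$; and $\eta$ is then fully faithful because $\eps$ and $\eps\circ\eta=Y$ are.

Conversely, the full faithfulness of $\eta$ gives $\eps\circ\eta=Y$. To see that $\eps$ is natural, take $F\:\bbA\to\bbB$ and put $K=\P F\circ\eps_{\bbA}$. The functoriality of $\T F$ gives $\eps(t)\leq[F_*,\eps(\T F(t))]$, that is, $K\leq\eps_{\bbB}\circ\T F$. Next, $L=M_{\bbB}\circ\eps_{\P(\bbB)}$ satisfies $L\circ\eta=1$. So $H=L\circ\T Y_{\bbB}$ satisfies $H\circ\eta=Y_{\bbB}$, and its functoriality gives $\eps_{\bbB}(t)\leq\P(\bbB)(Y-,Ht)=Ht$. Since $K\circ\eta=Y_{\bbB}\circ F$, we obtain
$$K=L\circ\T K\circ\eta_{\T}\geq L\circ\T K\circ\T\eta=H\circ\T F\geq\eps_{\bbB}\circ\T F.$$
Thus $(\T,\eps)$ is a full subfunctor, with $E=\eta^*$. Finally, $\mu\circ\T\eta\cong1$ and $\T\eta\circ\mu\cong\mu_{\T}\circ\T\T\eta\leq\mu_{\T}\circ\T\eta_{\T}\cong1$. So $\T\eta\dashv\mu$, that is, $\mu_*=(\T\eta)^*$. Hence $E\tensor\mu_*=(\T\eta\circ\eta)^*=(\eta_{\T}\circ\eta)^*=E\tensor E$, as \eqref{E2} requires.
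\endofproof

\section*{References}

{\small
\begin{description}
\item[{[Akhvlediani {\it et al.}, 2010]}] A.~Akhvlediani, M.~M.~Clementino and W.~Tholen, On the categorical meaning of Hausdorff and Gromov distances, I, {\it Topology Appl.} {\bf 157}, 1275--1295.
\item[{[Albert and Kelly, 1988]}] M.~H.~Albert and G.~M.~Kelly, The closure of a class of colimits, {\it J. Pure Appl. Algebra} {\bf 51}, 1--17.
\item[{[Arkor and McDermott, 2026]}] N.~Arkor and D.~McDermott, Presheaves and cocompletions in formal category theory, arXiv:2604.22370.
\item[{[Clementino and Fitas, 2022]}] M.~M.~Clementino and C.~Fitas, On presheaf submonads of quantale-enriched categories, arXiv:2202.06805.
\item[{[Clementino and Hofmann, 2009]}] M.~M.~Clementino and D.~Hofmann, Relative injectivity as cocompleteness for a class of distributors, {\it Theory Appl. Categ.} {\bf 21}, 210--230.
\item[{[Freyd and Scedrov, 1990]}] P.~J.~Freyd and A.~Scedrov, {\it Categories, allegories}, North-Holland.
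\item[{[Kelly, 1982]}] G.~M.~Kelly, {\it Basic concepts of enriched category theory}, Cambridge University Press.
\item[{[Kelly and Schmitt, 2005]}] G.~M.~Kelly and V.~Schmitt, Notes on enriched categories with colimits of some class, {\it Theory Appl. Categ.} {\bf 14}, 399--423.
\item[{[Kock, 1995]}] A.~Kock, Monads for which structures are adjoint to units, {\it J. Pure Appl. Algebra} {\bf 104}, 41--59.
\item[{[Lai and Tholen, 2016]}] H.~Lai and W.~Tholen, Monads on $\Q$-Cat and their lax extensions to $\Q$-Dist, arXiv:1609.03214.
\item[{[Lai and Zhang, 2019]}] H.~Lai and D.~Zhang, Completely distributive enriched categories are not always continuous, arXiv:1908.01106.
\item[{[Liu {\it et al.}, 2023]}] M.~Liu, S.~Han and I.~Stubbe, Ideals and continuity for quantaloid-enriched categories, arXiv:2304.14128.
\item[{[Manes, 1976]}] E.~G.~Manes, {\it Algebraic theories}, Springer.
\item[{[Power {\it et al.}, 2000]}] A.~J.~Power, G.~L.~Cattani and G.~Winskel, A representation result for free cocompletions, {\it J. Pure Appl. Algebra} {\bf 151}, 273--286.
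\item[{[Stubbe, 2005]}] I.~Stubbe, Categorical structures enriched in a quantaloid: categories, distributors and functors, {\it Theory Appl. Categ.} {\bf 14}, 1--45.
\item[{[Stubbe, 2010]}] I.~Stubbe, `Hausdorff distance' via conical cocompletion, {\it Cah. Topol. G\'eom. Diff\'er. Cat\'eg.} {\bf 51}, 51--76; arXiv:0903.2722.
\end{description}
}

\end{document}
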